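\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title{Counting Blocked Light in Compact Riemannian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Main}{Theorem}
\newtheorem*{Conj}{Conjecture}
\theoremstyle{definition}
\newtheorem*{Def}{Definition}

\DeclareMathOperator{\Diam}{Diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{abstract}
Lafont and Schmidt, and independently Burns and Gutkin, used entropy theory to show that a compact nonpositively curved manifold with the finite blocking property is flat. We give a short proof that needs only textbook Riemannian geometry. By cutting each geodesic at its middle visit to a finite set, we show that, in the absence of conjugate points, one finitely blocked pair of points forces the number of geodesics to grow polynomially.

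The same count recovers their theorem on metrics of positive entropy. Combined with a theorem of Lebedeva, it also proves their flatness conjecture for all metrics without conjugate points.
\end{abstract}

\maketitle

\section{Introduction}

How much light can finitely many points stop? In this paper we bound the amount by an elementary count, and deduce flatness from the bound. All manifolds $(M,g)$ are smooth, compact, connected and without boundary. Geodesic segments $\gamma:[0,L]\to M$ have unit speed, and the \textit{interior} of $\gamma$ is $\gamma((0,L))$. We use the terminology of Lafont and Schmidt \cite{LaSc}.

\begin{Def}[Light]
Let $x,y\in M$, possibly equal. A \textit{light ray} from $x$ to $y$ is a geodesic segment of positive length from $x$ to $y$ whose interior contains neither $x$ nor $y$.
\end{Def}

\begin{Def}[Blocking Number]
A \textit{blocking set} for $(x,y)$ is a subset of $M$ meeting the interior of every light ray from $x$ to $y$. The \textit{blocking number} $b_g(x,y)$ is the least size of a finite blocking set, or $\infty$ if there is none.
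\end{Def}

\begin{Def}[Finite Blocking Property]
We say that $(M,g)$ has \textit{finite blocking} when all of its blocking numbers are finite.
\end{Def}

In a compact flat manifold the blocking numbers are finite, and even uniformly bounded (see \cite{GuSc}). The converse was proposed in \cite{LaSc} and by Burns and Gutkin \cite{BuGu}.

\begin{Conj}
Only flat metrics have finite blocking.
\end{Conj}

Our aim is a simple proof of the main theorem of \cite{LaSc}, which settles the case of nonpositive curvature. In section 3 we prove it in its strong form, where just one pair of points is assumed to be blocked (see also \cite[Corollary 4.7]{BuGu}).

\begin{Main}[Lafont--Schmidt, Burns--Gutkin]\label{flat}
Suppose that $(M,g)$ has nonpositive sectional curvature and that $b_g(x,y)<\infty$ for some $x,y\in M$. Then $g$ is flat.
\end{Main}

The proofs in \cite{LaSc} and \cite{BuGu}, and Gutkin's quantitative version \cite{Gu}, share four steps. First, the geodesics of length at most $T$ are compared with the light rays among them, at the cost of a factor of order $T^2$. Second, each light ray is cut at a blocking point and recovered from its shorter piece. Third, Ma\~n\'e's formula \cite{Ma} turns these estimates into the vanishing of topological entropy. Finally, Pesin's entropy formula \cite{Pe} and the variational principle give flatness.

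We keep their idea of recovering a geodesic from its shorter piece, but choose the cut differently. We list the visits of a geodesic to $x$, $y$ and the blocking set, and cut in the middle of the list. This applies to all geodesics at once, so the first step and its factor $T^2$ disappear. What remains is a doubling inequality, and in section 2 it gives the following.

\begin{Main}\label{poly}
Suppose that $(M,g)$ has no conjugate points and that $b=b_g(x,y)<\infty$ for some $x,y\in M$. Then there is a constant $C$ such that, for every $T\geq1$, any two points of $M$ are joined by at most $CT^{2+\log_2(b+2)}$ geodesic segments of length at most $T$.
\end{Main}

One integration of the Riccati equation then yields Theorem \ref{flat}. Entropy plays no part, and the theorems of Ma\~n\'e and Pesin are not needed.

In section 4 we drop the curvature hypothesis. We first recover the other theorem common to \cite{LaSc} and \cite{BuGu}. Its statement involves the topological entropy $h_{top}(g)$ of the geodesic flow, and here, as in those papers, we quote Ma\~n\'e's formula to express entropy as a growth rate.

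\begin{Main}[Lafont--Schmidt, Burns--Gutkin]\label{entropy}
If $(M,g)$ has no conjugate points and $h_{top}(g)>0$, then all of its blocking numbers are infinite.
\end{Main}

Because the bound in Theorem \ref{poly} is polynomial, we can also apply a deep theorem of Lebedeva \cite{Le}. This proves the conjecture for every metric without conjugate points.

\begin{Main}\label{ncp}
Suppose that $(M,g)$ has no conjugate points and that $b_g(x,y)<\infty$ for some $x,y\in M$. Then $g$ is flat.
\end{Main}

The strategy of iterating a halving estimate and then invoking Lebedeva's theorem is due to Burns and Gutkin \cite[Theorem 4.3]{BuGu}, who needed a uniform bound on the blocking numbers of all pairs. They also observed \cite[Section 5]{BuGu} that Theorem \ref{ncp} would follow from the conjecture that nonflat metrics without conjugate points have positive entropy. To our knowledge, Theorems \ref{poly} and \ref{ncp} have not been proved before.

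\section{Finite Blocking and Doubling}

For $p,q\in M$ and $T\geq0$, let $n_T(p,q)$ be the number of geodesic segments from $p$ to $q$ of length at most $T$. When $p=q$ we include the constant segment. The following lemma holds for every metric, and is the only place where blocking is used.

\begin{Lem}\label{halve}
Let $B$ be a finite blocking set for $(x,y)$, and let $S=B\cup\{x,y\}$. Then for all $T\geq0$,
$$n_{2T}(x,y)\leq 2\sum_{s\in S}\big(n_T(x,s)+n_T(y,s)\big).$$
\end{Lem}

\begin{proof}
Let $\gamma:[0,L]\to M$ be a geodesic from $x$ to $y$ with $L\leq 2T$, and let $0=t_0<\dots<t_m=L$ be the finitely many times at which it visits $S$. Then $m\neq1$, since otherwise $\gamma$ would be an unblocked light ray. Put $j=\lfloor m/2\rfloor$. Call $\gamma|_{[0,t_j]}$ the \textit{head} of $\gamma$, and call the reverse of $\gamma|_{[t_{m-j},L]}$ its \textit{tail}. These run from $x$ and from $y$, respectively, to points of $S$. Since $t_j\leq t_{m-j}$, one of them has length at most $T$.

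It remains to see that at most two such geodesics $\gamma$ have a given head. If the head is constant, then $j=0$, so $m=0$ and $\gamma$ is constant. Otherwise the head determines both $\dot\gamma(0)$ and $j$, the latter being its number of visits to $S$ at positive times. Then $\gamma$ is obtained by prolonging the head until visit number $2j$ or $2j+1$. Reversing direction gives the same bound for tails.
\end{proof}

Without conjugate points, the counting function depends very little on the endpoints. This lets us apply the lemma repeatedly to the same pair.

\begin{proof}[Proof of Theorem \ref{poly}]
By the Cartan--Hadamard theorem for manifolds without conjugate points, any two points of the universal cover $\tilde M$ are joined by exactly one geodesic, which is therefore minimizing. Hence, if $\Gamma$ is the deck group and $\tilde p,\tilde q$ are any lifts of $p,q$,
\begin{equation}\label{orbit}
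n_T(p,q)=\#\{\alpha\in\Gamma \mid d(\tilde p,\alpha\tilde q)\leq T\}<\infty.
\end{equation}
Let $D=\Diam(M,g)$. Choose lifts of $x$ and $y$ within distance $D$ of $\tilde p$ and $\tilde q$, respectively. The triangle inequality gives
\begin{equation}\label{move}
n_T(p,q)\leq n_{T+2D}(x,y)\qquad\text{for all }p,q\in M.
\end{equation}

Set $f(T)=n_{T+4D}(x,y)$ and $\kappa=2+\log_2(b+2)$. Apply Lemma \ref{halve} with $|B|=b$ and with $T+2D$ in place of $T$, and bound each term on the right by \eqref{move}. We obtain
\begin{equation}\label{double}
f(2T)\leq 4(b+2)f(T)=2^\kappa f(T).
\end{equation}
Given $T\geq1$, choose the integer $k$ with $T<2^k\leq 2T$. As $f$ is nondecreasing,
\[
n_T(p,q)\leq f(2^k)\leq 2^{k\kappa}f(1)\leq (2T)^\kappa f(1).\qedhere
\]
\end{proof}

We remark that with an extra factor $T^2$ in \eqref{double}, which is what the earlier estimates give, the iteration would produce only a bound of the form $T^{C\log T}$.

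\section{Finite Blocking and Nonpositive Curvature}

To prove Theorem \ref{flat}, we show that a nonflat metric of nonpositive curvature has exponentially many geodesics. This is a form of a theorem of Avez \cite{Av}, and we include a complete proof. The method is classical: averaging the Riccati equation goes back to Hopf \cite{Ho} and Green \cite{Gr}, and counting geodesics by integrating a Jacobian to Berger and Bott \cite{BeBo}.

Let $N=\dim M$. We write $\phi_t$ for the geodesic flow on the unit tangent bundle $UM$, and $\mu$ for the Liouville probability measure, which $\phi_t$ preserves.

\begin{Prop}\label{exp}
Suppose that $(M,g)$ has nonpositive sectional curvature and is not flat. Then $\int_{M\times M}n_T(p,q)\,dp\,dq$ grows at least exponentially in $T$.
\end{Prop}

\begin{proof}
After rescaling, the sectional curvatures lie in $[-1,0]$. The function $\Ric(v)=\Ric(v,v)$ on $UM$ is nonpositive, and is negative whenever $v$ lies in a plane of negative curvature. Thus
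$$\rho:=-\int_{UM}\Ric\,d\mu>0.$$

For $v\in U_pM$ and $t>0$, let $J(v,t)$ be the Jacobian of the polar coordinate map $U_pM\times(0,\infty)\to M$, $(v,t)\mapsto\exp_p(tv)$. Let $\tilde\gamma$ be a lift to $\tilde M$ of the geodesic with initial vector $v$. Let $A(v,t)$ be the shape operator at $\tilde\gamma(t)$ of the sphere of radius $t$ about $\tilde\gamma(0)$, and let $H=\tr A$. The first variation of area and the trace of the Riccati equation read
$$H=\partial_t\log J,\qquad -\Ric(\phi_tv)=\partial_tH+\tr(A^2).$$
Comparison with constant curvatures $0$ and $-1$ shows that $J\geq t^{N-1}$ and that the eigenvalues of $A$ lie in $[1/t,\coth t]$ (see e.g. \cite{Pet} for these facts). For $t\geq1$ the eigenvalues therefore lie in $[0,2]$, so that $0\leq H\leq 2N$ and $\tr(A^2)\leq 2H$. Consequently
$$-\Ric(\phi_tv)\leq\partial_t\big(H+2\log J\big)\qquad(t\geq1).$$
Both $H$ and $\log J$ are nonnegative at time $1$, so integration gives
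$$-\int_1^t\Ric(\phi_sv)\,ds\leq 2N+2\log J(v,t).$$
Now average over $v$. By the invariance of $\mu$ and Jensen's inequality,
$$\rho\,(t-1)\leq 2N+2\log\int_{UM}J(v,t)\,d\mu(v).$$

Finally, each $q\neq p$ has exactly $n_T(p,q)$ preimages in $U_pM\times(0,T]$ under the polar coordinate map. Changing variables and then integrating over $p$, we find for $T\geq1$ that
\begin{align*}
\int_{M\times M}n_T(p,q)\,dp\,dq
&=\vol(UM)\int_0^T\!\!\int_{UM}J(v,t)\,d\mu(v)\,dt\\
&\geq\vol(UM)\,e^{-N}\int_1^Te^{\rho(t-1)/2}\,dt.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{flat}]
Nonpositive curvature excludes conjugate points. By Theorem \ref{poly}, the integral $\int_{M\times M}n_T(p,q)\,dp\,dq$ grows at most polynomially. By Proposition \ref{exp}, the metric is flat.
\end{proof}

\section{Blocking Light without Conjugate Points}

Theorems \ref{entropy} and \ref{ncp} each require one published result, neither of which was used above. The first is \cite[Corollary 1.2]{Ma}.

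\begin{Thm}[Ma\~n\'e]\label{mane}
If $(M,g)$ is compact and has no conjugate points, then for all $p,q\in M$ the quotient $T^{-1}\log n_T(p,q)$ tends to $h_{top}(g)$ as $T\to\infty$.
\end{Thm}

\begin{proof}[Proof of Theorem \ref{entropy}]
If some $b_g(x,y)$ is finite, then $n_T(x,y)$ grows at most polynomially by Theorem \ref{poly}. Theorem \ref{mane} then gives $h_{top}(g)=0$.
\end{proof}

The second is the Riemannian case of the main theorem of \cite{Le}, which extends Burago and Ivanov's theorem on tori without conjugate points \cite{BuIv}.

\begin{Thm}[Lebedeva]\label{leb}
If $(M,g)$ is compact and has no conjugate points, and $\pi_1(M)$ has polynomial growth, then $g$ is flat.
\end{Thm}

\begin{proof}[Proof of Theorem \ref{ncp}]
Fix a lift $\tilde x$ of $x$ and a finite symmetric generating set of $\Gamma\cong\pi_1(M)$. Choose $c\geq1$ so that no generator moves $\tilde x$ by more than $c$. An element of word length at most $r$ then moves $\tilde x$ by at most $cr$. By \eqref{orbit} there are at most $n_{cr}(x,x)$ such elements. Theorem \ref{poly} shows that $\Gamma$ has polynomial growth, and Theorem \ref{leb} applies.
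\end{proof}

Thus, for any nonflat metric without conjugate points, any $x,y\in M$ and any finite set $F\subset M\setminus\{x,y\}$, some light ray from $x$ to $y$ misses $F$. The hypothesis on conjugate points cannot be removed from this statement: on a round sphere, all light from a point to itself is blocked by the antipode.

\end{document}
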